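\documentclass[a4paper,11pt,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sdim}{sdim}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\DQ{\mathbf{\Delta}_Q}

\begin{document}

\title[Trace formulae for the contact torsion]{A short proof of Rumin's
  trace formulae\\ for the torsion of contact manifolds\\ with circle action}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Rumin showed that, on a CR Seifert manifold with a unitary
  representation, the heat trace defining the contact analytic torsion
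  equals an index series, a finite sum of theta functions, and a sum over
  the closed Reeb orbits. We give a short proof that uses no index
  theorem. The first identity comes from a count of dimensions in each
  eigenspace. The other two come from a harmonic oscillator along the
  critical orbits of an invariant Morse function. The exceptional orbits
  need not be isolated.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected manifold of dimension $2n+1\geq3$ with a
contact form $\theta$. Let $J$ be an integrable complex structure on
$H=\ker\theta$ such that $g=d\theta(\cdot,J\cdot)+\theta^2$ is a Riemannian
metric. One calls $M$ a \emph{CR Seifert manifold} when the flow
$\varphi_s$ of the Reeb field $T$ is a circle action and preserves $J$. The
orbit space $N=M/\mathbb S^1$ is then a complex orbifold.

We also fix a representation $\rho:\pi_1(M)\to U(d)$, and all forms take
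values in the associated flat bundle $V$. A loop $\gamma$ has a holonomy
$\rho(\gamma)$, a character $\chi_\rho(\gamma)=\tr\rho(\gamma)$ and an
algebraic length $\ell(\gamma)=\int_\gamma\theta$.

\subsection{Around the heat torsion function}

The contact complex $\mathcal E^*$ of \cite{Rumin94} carries fourth order
Laplacians $\DQ$, recalled in Section~\ref{sec:review}. Its analytic
torsion, introduced by Rumin and Seshadri \cite{RS}, is defined from the
Mellin transform of
\begin{equation}\label{eq:theta}
  \vartheta(t)=\sum_{k=0}^n(-1)^k(n+1-k)\tr(e^{-t\DQ}\mid\mathcal E^k),
  \qquad t>0.
\end{equation}
Three dimensional CR Seifert manifolds were treated in \cite{RS}, and lens
spaces by Kitaoka \cite{KitLens}. Rumin \cite[Theorem~3.2]{Rumin26} then
found three expressions for $\vartheta$ that hold in every dimension. His
formulae for the torsion itself follow from them, and his results have since
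been applied by Henningsen \cite{Henningsen} and Kitaoka \cite{KitRS}. Our
aim is a simpler proof of this theorem. The results of \cite{Rumin26} on the
eta invariant are not discussed here.

\subsection{The topological, geometric and dynamical series}
\label{sec:series}

Let $\Omega^*H$ be the space of forms annihilated by $i_T$. Writing $T$ also
for the Lie derivative, we put on $\Omega^*H$
\[
  d_H=d-\theta\wedge T,\qquad D_H=d_H+d_H^*,\qquad
  \Omega_\lambda=\ker(iT-\lambda).
\]
In \cite{Rumin26}, $\Omega_\lambda$ is viewed as the space of forms on $N$
with values in an orbibundle $V_\lambda$. The operator $D_H$ commutes with
$T$, and $D_H^2-T^2$ is elliptic, with principal symbol $|\xi|^2$. Hence
$D_H$ has a finite dimensional kernel on $\Omega_\lambda$. With the notation
$\sdim W=\dim W^{ev}-\dim W^{odd}$, the topological series is
\[
  \vartheta^{top}(t)=\sum_{\lambda\in\spec(iT)}
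  \ind(D_H^{ev}\mid V_\lambda)\,e^{-t\lambda^2},\qquad
  \ind(D_H^{ev}\mid V_\lambda)=\sdim(\ker D_H\cap\Omega_\lambda).
\]

The primitive orbits of a given length form a manifold in $N$. The connected
components $N_j$ of these manifolds are the \emph{strata}, and they are
finite in number. Choose a primitive orbit $f_j$ in each of them. The
geometric series is
\[
  \vartheta^{geo}=\sum_j\chi(N_j)\,\chi^\theta_\rho(f_j),
\]
where $\chi(N_j)$ is the Euler characteristic and
\[
  \chi_\rho^\theta(\gamma)(t)=\sum_{0\leq x<1}
  \dim\ker\bigl(\rho(\gamma)-e^{2i\pi x}\bigr)
  \sum_{p\in\Z}e^{-4\pi^2t(p+x)^2/\ell(\gamma)^2}.
\]

Finally, a \emph{family of closed orbits} is a pair $\gamma=(s,F)$, where
$s\in\R$ and $F$ is a component of the fixed set of $\varphi_s$. The loops
obtained by following the flow for time $s$ from the points of $F$ are freely
homotopic. So $\chi_\rho(\gamma)$ and $\ell(\gamma)=s$ are well defined. The
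dynamical series is the sum over all families
\[
  \vartheta^{dyn}(t)=\frac1{\sqrt{4\pi t}}\sum_\gamma
  \chi_\rho(\gamma)\,e(\gamma)\,e^{-\ell(\gamma)^2/4t},\qquad
  e(\gamma)=\sum_{N_j\subset F/\mathbb S^1}\chi(N_j)\,\ell(f_j).
\]

The 2024 version of \cite{Rumin26}, whose numbering we follow, is written for
finitely many exceptional orbits $f_i$, of orders $\alpha_i$; the journal
version allows singular strata. In the finite case, let $f$ be the generic
orbit and $N^*$ its stratum. The definitions above then give
\[
  \vartheta^{geo}=\chi(N^*)\chi^\theta_\rho(f)+\sum_i\chi^\theta_\rho(f_i).
\]
The families are the $f^p$ with $p\in\Z$, of weight
$e=\ell(f)\bigl(\chi(N^*)+\sum_i1/\alpha_i\bigr)$, and the $f_i^p$ with
$\alpha_i\nmid p$, of weight $e=\ell(f_i)$. These are the series of
\cite{Rumin26}.

\subsection{The proof and its relation to earlier work}

In \cite{Rumin26}, the identity $\vartheta=\vartheta^{top}$ rests on a
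description of $\ker D_H$. The operator $D_H$ is conjugated to a Dolbeault
operator, whose harmonic forms are then determined case by case along the
Lefschetz decomposition. We do not need this description. In each joint
eigenspace of $iT$ and $\DQ$, one and the same integer gives the contribution
to $\vartheta$ and the contribution to the index. It is therefore enough to
see when this integer vanishes, which is the short Lemma~\ref{lem:count}. The
cancellation in that lemma was found earlier by Kitaoka
\cite[Section~4 and Theorem~1.5]{KitHarm}, through a finer decomposition of
the eigenspaces; see also \cite{KitRS}.

The indices are computed in \cite{Rumin26} from the orbibundle structure of
$V_\lambda$, Kawasaki's Riemann--Roch theorem \cite{Kawasaki} and the
orbifold Gauss--Bonnet formula. We compute them directly on $M$, without
characteristic classes, by Witten's deformation \cite{Witten}. The estimate
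is the usual one, as in \cite[Chapter~11]{CFKS}. Prokhorenkov and Richardson
\cite{PR} have applied this method to more general transversally elliptic
operators. The resulting signed count of closed orbits is of the kind
introduced by Fuller \cite{Fuller} and related to torsion by Fried
\cite{Fried}.

Besides textbook analysis, we quote the following facts, each stated where it
is used: the Lefschetz decomposition and the first order K\"ahler identity,
the spectral properties of $\DQ$ needed to define $\vartheta$, the existence
of invariant Morse functions, and the Poincar\'e--Hopf formula for orbifolds.
No result of \cite{Rumin26} is used.

\section{Review of the contact complex and basic formulae}
\label{sec:review}

The identities of this section are due to Rumin \cite{Rumin94,Rumin00}. We
prove the two lemmas we need, so that the whole argument can be read here.
Since the flow preserves all the structure, $T$ is skew-adjoint, preserves
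the bidegree and commutes with every operator below.

\subsection{The contact complex and its Laplacians}

Let $L=d\theta\wedge\cdot$ and $\Lambda=L^*$ on $\Omega^*H$. The equation
$d^2=0$ gives
\begin{equation}\label{eq:dH2}
  d_H^2=-LT,\qquad [L,d_H]=0.
\end{equation}
For $0\leq k\leq n$, let $\mathcal E^k=\Omega^kH\cap\ker\Lambda$ be the space
of primitive forms. We recall some Hermitian linear algebra
\cite[Chapter~I]{Weil}. One has $[\Lambda,L]=n-k$ on $\Omega^kH$, and
primitive forms of degree $>n$ vanish. On $\mathcal E^k$, the map $L^j$ is a
non zero multiple of an isometry if $j\leq n-k$, and is zero otherwise. There
is an orthogonal decomposition, compatible with the bidegree,
\begin{equation}\label{eq:lef}
  \Omega^*H=\bigoplus_{k=0}^n\ \bigoplus_{j=0}^{n-k}L^j\mathcal E^k .
\end{equation}
As $J$ is integrable, $d_H=\partial_H+\overline\partial_H$, and the K\"ahler
identity \cite[p.~415]{Rumin00} reads
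\begin{equation}\label{eq:kahler}
  [\Lambda,d_H]=i(\overline\partial_H^*-\partial_H^*).
\end{equation}
Being local, it also holds with coefficients in $V$.

For $k<n$, the normalised differential
$d_Q:\mathcal E^k\to\mathcal E^{k+1}$ is the primitive part of $d_H$ divided
by $\sqrt{n-k}$. In degree $n$ the complex continues with
$D=\theta\wedge(T+d_HL^{-1}d_H)$. The Laplacians are
\[
  \DQ=\begin{cases}
    (d_Qd_Q^*+d_Q^*d_Q)^2&\text{on }\mathcal E^k,\ k<n,\\
    (d_Qd_Q^*)^2+D^*D&\text{on }\mathcal E^n.
  \end{cases}
\]
They are hypoelliptic, they have orthonormal bases of smooth eigenforms, and
$e^{-t\DQ}$ is of trace class; see \cite[p.~290]{Rumin94} and
\cite[Section~3.1]{RS}.

\subsection{Second order formulae}

Write $d_Q=a+b$, where $a$ has bidegree $(1,0)$ and $b$ has bidegree $(0,1)$.
By convention $d_Q=a=b=0$ on $\mathcal E^n$. Put $\Delta_a=aa^*+a^*a$ and
$\Delta_b=bb^*+b^*b$.

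\begin{lemma}\label{lem:formulae}
  On $\mathcal E^k$ with $k\leq n$, one has $a^2=b^2=ab+ba=0$ and
  \begin{equation}\label{eq:dH}
    d_H=\sqrt{n-k}\;d_Q+\frac{iL}{\sqrt{n-k+1}}\,(b^*-a^*).
  \end{equation}
  On $\mathcal E^k$ with $k<n$,
  \begin{equation}\label{eq:ab}
    b^*a+ab^*=0,\qquad \Delta_b-\Delta_a=iT,\qquad
    \DQ=(\Delta_a+\Delta_b)^2 .
  \end{equation}
  On $\mathcal E^n$, one has $D^*D=R^*R$, where $R=iT-d_Q(b^*-a^*)$.
  Moreover $Rd_Q=0$.
\end{lemma}

\begin{proof}
  By \eqref{eq:dH2}, $\partial_H^*$ and $\overline\partial_H^*$ commute with
  $\Lambda$. They therefore preserve primitive forms, and on $\mathcal E^k$
  they equal $\sqrt{n-k+1}\,a^*$ and $\sqrt{n-k+1}\,b^*$. As
  $\Lambda L=n-k+1$ on $\mathcal E^{k-1}$, identity \eqref{eq:kahler} says
  that $d_H$ minus the last term of \eqref{eq:dH} takes primitive values.
  This proves \eqref{eq:dH}.

  Insert \eqref{eq:dH} in $d_H^2=-LT$. The primitive component gives
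  $d_Q^2=0$. For $k<n$, the component in $L\mathcal E^k$ gives
  \begin{equation}\label{eq:homotopy}
    (b^*-a^*)d_Q+d_Q(b^*-a^*)=iT .
  \end{equation}
  Sorting these two equations by bidegree yields $a^2=b^2=ab+ba=0$ and
  \eqref{eq:ab}. On $\mathcal E^n$, \eqref{eq:dH} and $(b^*-a^*)^2=0$ give
  $d_HL^{-1}d_H=id_Q(b^*-a^*)$, so that $iD=\theta\wedge R$. Finally
  $Rd_Q=0$ follows by applying $d_Q$ to \eqref{eq:homotopy}.
\end{proof}

\subsection{Commutation up to the middle degree}

\begin{lemma}\label{lem:commute}
  On $\bigoplus_{k\leq n}\mathcal E^k$, the operator $\DQ$ commutes with
  $a$, $b$, $a^*$ and $b^*$.
\end{lemma}

\begin{proof}
  The operator $\DQ$ is symmetric, and it commutes with $d_Q=a+b$ because
  $d_Q^2=0$ and $Rd_Q=0$. So it suffices to show that it preserves the
  bidegree. For $k<n$ this follows from \eqref{eq:ab}. On $\mathcal E^n$,
  put $X=aa^*$, $Y=bb^*$ and $B=ab^*$. Then
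  \[
    d_Qd_Q^*=X+Y+B+B^*,\qquad R=iT+X-Y-B+B^* .
  \]
  The component of $\DQ$ of bidegree $(2,-2)$ is thus $B^2-B^2=0$. The one
  of bidegree $(1,-1)$ is
  \[
    2YB+2BX=2b(b^*a)b^*+2a(b^*a)a^*=-2ba(b^*)^2-2a^2b^*a^*=0,
  \]
  by \eqref{eq:ab} in degree $n-1$. The components of bidegrees $(-2,2)$ and
  $(-1,1)$ are the adjoints of these.
\end{proof}

\section{The trace formulae for the contact torsion}

We can now prove Rumin's theorem, with the series defined in
\eqref{eq:theta} and Section~\ref{sec:series}.

\begin{thm}\label{thm:main}
  For every CR Seifert manifold $M$ and every unitary representation of
  $\pi_1(M)$,
  \[
    \vartheta=\vartheta^{top}=\vartheta^{geo}=\vartheta^{dyn}.
  \]
\end{thm}

One elementary fact will be used three times. If $S$ is a symmetric operator
on a finite dimensional graded Hermitian space $W$, and $S$ exchanges
$W^{ev}$ and $W^{odd}$, then
\begin{equation}\label{eq:rank}
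  \sdim\ker S=\sdim W .
\end{equation}

\subsection{From the spectrum to the index series}

Let $E^k=E^k(\lambda,\mu)$ be the finite dimensional subspace of
$\mathcal E^k$ on which $iT=\lambda$ and $\DQ=\mu$. By
Lemma~\ref{lem:commute}, $\bigoplus_kE^k$ is stable under $a$, $b$, $a^*$ and
$b^*$. Put
\[
  \kappa(\lambda,\mu)=\sum_{k=0}^n(-1)^k(n+1-k)\dim E^k,
  \quad\text{so that}\quad
  \vartheta(t)=\sum_{\lambda,\mu}\kappa(\lambda,\mu)\,e^{-t\mu}.
\]

The same integers compute the index. By \eqref{eq:lef}, the spaces
$W(\lambda,\mu)=\bigoplus_{j+k\leq n}L^jE^k$ are mutually orthogonal, their
sum is dense in $\Omega^*H$, and $\sdim W(\lambda,\mu)=\kappa(\lambda,\mu)$.
By \eqref{eq:dH2} and \eqref{eq:dH}, $d_H$ preserves all of them, and hence
so does $d_H^*$. Applying \eqref{eq:rank} to $D_H$ on each one gives
\[
  \ind(D_H^{ev}\mid V_\lambda)=\sum_\mu\kappa(\lambda,\mu).
\]
The identity $\vartheta=\vartheta^{top}$ is therefore a consequence of the
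next lemma.

\begin{lemma}\label{lem:count}
  If $\mu\neq\lambda^2$, then $\kappa(\lambda,\mu)=0$.
\end{lemma}

\begin{proof}
  For $k<n$, \eqref{eq:ab} shows that $\Delta_a$ and $\Delta_b$ act on $E^k$
  as the non zero scalars $(\sqrt\mu-\lambda)/2$ and $(\sqrt\mu+\lambda)/2$.
  Let $Z^k=E^k\cap\ker b^*$ and $Z=\bigoplus_{k\leq n}Z^k$. For $k\leq n$,
  the map $b^*:E^k\to Z^{k-1}$ is onto, because $b^*b=\Delta_b$ on
  $Z^{k-1}$. Hence $\dim E^k=\dim Z^k+\dim Z^{k-1}$, and the weights
  telescope to give
  \[
    \kappa(\lambda,\mu)=\sdim Z .
  \]
  By Lemma~\ref{lem:formulae}, $a+a^*$ preserves $Z$. In view of
  \eqref{eq:rank}, it remains to see that it is injective there. As $a^2=0$,
  its kernel is $Z\cap\ker a\cap\ker a^*$. This space is zero in degrees
  $k<n$, where $\Delta_a$ is invertible. An element $u$ of degree $n$
  satisfies $a^*u=b^*u=0$, so that
  \[
    \mu\|u\|^2=\|d_Qd_Q^*u\|^2+\|Ru\|^2=\lambda^2\|u\|^2,
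  \]
  and $u=0$.
\end{proof}

\subsection{Computing the index along critical orbits}

By Wasserman \cite[Lemmas~4.8 and~4.1]{Wasserman}, a closed manifold with an
action of a compact Lie group has an invariant function $h$ with finitely
many critical orbits, all non degenerate, and the equivariant Morse lemma
holds near each of them. For our circle action, this means that a tube around
a critical orbit $c$ is the quotient of $\R\times\{|z|<\epsilon\}$ by
\[
  (s,z)\mapsto(s+\ell(c),Az),\qquad A=(A_-,A_+)\in O(m)\times O(2n-m),
\]
where $z=(x,y)\in\R^m\times\R^{2n-m}$, and that in these coordinates
\[
  T=\partial_s,\qquad h=h(c)+\tfrac12\bigl(|y|^2-|x|^2\bigr).
\]
We fix such a function $h$, and put $m(c)=m$ and
$\varepsilon(c)=\det A_-=\pm1$.

\begin{prop}\label{prop:index}
  For every real $\lambda$,
  \[
    \ind(D_H^{ev}\mid V_\lambda)=\sum_c(-1)^{m(c)}
    \dim\ker\bigl(\varepsilon(c)\rho(c)-e^{i\lambda\ell(c)}\bigr).
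  \]
\end{prop}

\begin{proof}
  $\bullet$ \emph{Deformation.} Any invariant metric $g'$ with $g'(T,T)=1$
  defines an operator $D_H$ on the same space $\Omega_\lambda$, with
  $g'(T,\cdot)$ in place of $\theta$. For $r\geq0$, let
  \[
    D_r=D_H+r(dh\wedge{}+i_{\nabla h}).
  \]
  Since $D_H^2-T^2$ is elliptic, $D_r$ is self-adjoint with compact
  resolvent on the $L^2$ closure of $\Omega_\lambda$, and its domain is the
  Sobolev $H^1$ closure. It depends continuously on $(g',r)$, which ranges
  over a convex set. So the index of $D_r^{ev}$ is constant. We choose
  $g'=ds^2+|dz|^2$ in disjoint tubes around the critical orbits, and we take
  $r$ large.

  $\bullet$ \emph{The model.} Extend the tube around $c$ to all
  $z\in\R^{2n}$. In a parallel frame of $V$, the operator $D_r$ acts on the
  variable $z$ only, and
  \[
    D_r^2=\sum_{j=1}^{2n}\Bigl(-\partial_j^2+r^2z_j^2
    +r\,(\partial_j^2h)\,[dz_j\wedge{},i_{\partial_j}]\Bigr).
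  \]
  On the forms of $\R^{2n}$, this harmonic oscillator has spectrum $2r\N$.
  Its kernel is spanned by
  $\omega=e^{-r|z|^2/2}dx_1\wedge\dots\wedge dx_m$, and
  $A^*\omega=\varepsilon(c)\omega$. On the $L^2$ forms of the extended tube
  with $iT=\lambda$, the kernel of $D_r$ is therefore
  \[
    K_c=\bigl\{e^{-i\lambda s}\,\omega\otimes v\ \big|\
    \varepsilon(c)\rho(c)v=e^{i\lambda\ell(c)}v\bigr\},
  \]
  and $D_r^2\geq2r$ on $K_c^\perp$. We have to show that the index is
  $\sum_c\sdim K_c$.

  $\bullet$ \emph{Localisation.} Take smooth invariant real functions with
  $\phi_0^2+\sum_c\phi_c^2=1$, where $\phi_c$ is supported in the tube
  around $c$ and equals $1$ near $c$. Let
  $G=\bigoplus_c\phi_cK_c\subset\Omega_\lambda$. The commutators
  $[D_r,\phi]=d\phi\wedge{}-i_{\nabla\phi}$ are bounded independently of
  $r$, and $\omega$ concentrates at $z=0$ as $r\to\infty$. So for large $r$,
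  and a constant $C$ independent of $r$,
  \begin{equation}\label{eq:low}
    \|D_ru\|^2\leq C\|u\|^2\qquad\text{for }u\in G.
  \end{equation}

  Now let $u\in\Omega_\lambda$ be orthogonal to $G$. Then
  $\phi_cu\perp K_c$, so $\|D_r(\phi_cu)\|^2\geq2r\|\phi_cu\|^2$. The same
  bound holds for $\phi_0u$ when $r$ is large. Indeed the symbol of $D_H$
  anticommutes with $dh\wedge{}+i_{\nabla h}$, so that
  $D_r^2=D_H^2+rP+r^2|dh|^2$ with $P$ of order zero, and $dh$ does not
  vanish on the support of $\phi_0$. We add these bounds over all the
  functions $\phi$. The cross terms cancel because $\sum\phi\,d\phi=0$.
  After enlarging $C$, we get
  \begin{equation}\label{eq:high}
    2r\|u\|^2\leq\sum_\phi\|D_r(\phi u)\|^2
    =\|D_ru\|^2+\sum_\phi\|[D_r,\phi]u\|^2\leq\|D_ru\|^2+C\|u\|^2 .
  \end{equation}

  Take also $r>C$, and let $G'$ be the sum of the eigenspaces of $D_r^2$ in
  $\Omega_\lambda$ with eigenvalue at most $C$. By \eqref{eq:low},
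  \eqref{eq:high} and the min-max principle, $G'$ and $G$ have the same
  dimension in each parity. By \eqref{eq:rank} applied to $D_r$ on $G'$, the
  index is $\sdim G'=\sdim G=\sum_c\sdim K_c$.
\end{proof}

\subsection{End of the proof: the geometric and dynamical viewpoints}

For a unitary matrix $U$ and $\ell>0$, Poisson's formula applied to each
eigenvalue of $U$ gives
\begin{equation}\label{eq:poisson}
  \sum_{\lambda\in\R}\dim\ker(U-e^{i\lambda\ell})\,e^{-t\lambda^2}
  =\frac{\ell}{\sqrt{4\pi t}}\sum_{p\in\Z}\tr(U^p)\,e^{-p^2\ell^2/4t}.
\end{equation}
For $U=\rho(f_j)$ and $\ell=\ell(f_j)$, the left side is
$\chi_\rho^\theta(f_j)(t)$. Multiply by $\chi(N_j)$, sum over $j$, and group
the loops $f_j^p$ by families. This gives $\vartheta^{geo}=\vartheta^{dyn}$.

Next take $U=\varepsilon(c)\rho(c)$ and $\ell=\ell(c)$ in
\eqref{eq:poisson}. Proposition~\ref{prop:index} yields
\begin{equation}\label{eq:morse}
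  \vartheta^{top}(t)=\frac1{\sqrt{4\pi t}}\sum_c\sum_{p\in\Z}
  (-1)^{m(c)}\varepsilon(c)^p\,\ell(c)\,\chi_\rho(c^p)\,
  e^{-\ell(c^p)^2/4t}.
\end{equation}
We collect the loops $c^p$ that belong to a family $\gamma=(s,F)$, that is,
those with $c\subset F$ and $p\,\ell(c)=s$. The gradient of $h$ is invariant
under $\varphi_s$, hence tangent to $F$. These $c$ are thus exactly the
critical orbits of $h|_F$. In the tube around $c$, one has $F=\{A^pz=z\}$. So
$c$ is non degenerate for $h|_F$, with Morse index
$m_F(c)=\dim\ker(A_-^p-1)$. The non real eigenvalues of the orthogonal matrix
$A_-^p$ come in conjugate pairs, and therefore
\[
  (-1)^{m(c)}\varepsilon(c)^p=\det(-A_-^p)=(-1)^{m_F(c)} .
\]
The weight of $\gamma$ in \eqref{eq:morse} is then
$\sum_{c\subset F}(-1)^{m_F(c)}\ell(c)$.

This sum is evaluated by the Poincar\'e--Hopf formula, in the form given by
Satake \cite{Satake}. For a Morse function on a closed oriented orbifold, it
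states that
\[
  \sum_{q\ \mathrm{critical}}\frac{(-1)^{\mathrm{index}(q)}}{|\Gamma_q|}
  =\sum_{S\ \mathrm{stratum}}\frac{\chi_{cpt}(S)}{|\Gamma_S|}\,,
\]
where $\Gamma$ denotes the local group and $\chi_{cpt}$ is the Euler
characteristic with compact supports. We apply it to $F/\mathbb S^1$, which
is a complex orbifold since $\varphi_s$ preserves $J$. Its strata $N_j$ have
even dimension, so $\chi_{cpt}(N_j)=\chi(N_j)$ by Poincar\'e duality.
Moreover $1/|\Gamma|$ is proportional to the length of the primitive orbit.
Hence
\[
  \sum_{c\subset F}(-1)^{m_F(c)}\ell(c)
  =\sum_{N_j\subset F/\mathbb S^1}\chi(N_j)\,\ell(f_j)=e(\gamma).
\]
Thus \eqref{eq:morse} reads $\vartheta^{top}=\vartheta^{dyn}$, and
Theorem~\ref{thm:main} is proved.\qed

\begin{rem}
  Proposition~\ref{prop:index} computes $\vartheta$ without any knowledge of
  the strata. Consider for instance $S^{2n+1}\subset\C^{n+1}$ with the Reeb
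  flow $(e^{iw_js}z_j)_j$, for positive integers $w_j$, and the trivial
  representation of rank one. The critical orbits of $h=\sum_jj|z_j|^2$ are
  the coordinate circles. They have length $2\pi/w_j$, even index and
  $\varepsilon=1$. Whatever the common factors of the weights, one finds
  \[
    \vartheta(t)=\sum_{j=0}^n\sum_{p\in\Z}e^{-tw_j^2p^2}.
  \]
\end{rem}

\end{document}
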